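\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\Gr}{\mathbf G}
\newcommand{\eps}{\epsilon}
\newcommand{\lsp}{\lambda_{sp}}
\newcommand{\Ps}{P_{succ}}

\title{A short proof of the phase diagram for two asymmetric communities}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Caltagirone, Lelarge and Miolane described the large degree behavior of the
sparse stochastic block model with two communities of unequal sizes and equal
mean degrees. They located the reconstruction threshold on the limiting tree,
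showed that detection in the graph fails below it, and computed the performance
of belief propagation when some labels are revealed. Their description depends on
a conjecture about the fixed points of a scalar map. We give a short,
unconditional proof of these results. On the tree, the Hellinger transform of the
observation has a closed form, and one Taylor expansion of its exponent replaces
the central limit analysis of the messages, with an error that is uniform in the
depth. The conjecture, including the critical community size
$p^*=\frac12-\frac1{2\sqrt3}$, follows from two applications of Descartes' rule
of signs.
\end{abstract}

\section{Introduction}

We begin with the model.

\begin{definition}[Stochastic block model]
Fix $0<p\le1/2$ and put $\pi=(\pi_1,\pi_2)=(p,1-p)$. The labels
$X_1,\dots,X_n\in\{1,2\}$ are independent with law $\pi$. Given the labels, the
graph $\Gr$ on $\{1,\dots,n\}$ contains each edge $uw$ independently with
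probability $M_{X_uX_w}$, where
\[
M=\frac dn\begin{pmatrix}a&b\\ b&c\end{pmatrix},
\qquad pa+(1-p)b=pb+(1-p)c=1 .
\]
\end{definition}

The constraint gives both communities the mean degree $d$. With
\[
v=p(1-p),\qquad \eps=1-b,\qquad
\sigma_1=\frac{1-p}{\sqrt v},\qquad \sigma_2=-\frac{p}{\sqrt v},
\]
it amounts to $M_{ij}=\frac dn(1+\eps\sigma_i\sigma_j)$. If $X$ has law $\pi$,
then $\sigma_X$ has mean $0$ and variance $1$. The signal strength is
$\lambda=d\eps^2$, and $\lambda=1$ is the Kesten--Stigum bound. We fix $p$ and
$\lambda>0$, let $n\to\infty$, and then let $d\to\infty$. The sign of $\eps$ is
arbitrary, and $d$ is always large enough that $|\eps|\le v/2$. Unless stated
otherwise, the constants $C$ and those in $O(\cdot)$ depend only on $p$ and
$\lambda$.

For $p=1/2$, the Kesten--Stigum bound is the detection threshold. This was
predicted in \cite{DKMZ} and proved in \cite{MNS15,Mas,MNS18}. For general $p$,
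Caltagirone, Lelarge and Miolane \cite{CLM} found a second threshold, the spinodal
curve $\lsp(p)$. We prove their main results (Propositions 7--10 and 17 in the
arXiv version of October 2016) and the statement on fixed points on which these
rely (Conjecture 6 there).

The proof in \cite{CLM} follows the density evolution method of \cite{Mon}, also
used in \cite{MX}. It tracks the two conditional laws of a log-likelihood ratio,
expands their means and variances, and proves a central limit theorem for
Poisson sums at each fixed depth. The theorem on trees sends the depth to infinity
before the degree, so it calls for an estimate that is uniform in the depth. On
regular trees, Liu and Ning \cite{LN} obtained such estimates by the method of Sly
\cite{Sly}, and proved that $v=1/6$ separates the cases where the Kesten--Stigum
bound is and is not sharp at large degree. They combine a moment expansion and a
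concentration analysis for weak signals with a Gaussian approximation for the
remaining ones. Lelarge and Miolane \cite{LM} determined the detection threshold in
the graph at large degree by spin glass methods; we do not recover that threshold
when $p<p^*$. For $p=1/2$ the fixed points are understood through concavity
\cite{DAM,MX}. We know of no earlier proof of the full conjecture.

As in \cite{BCMR,Sly,LN}, we follow a single number, the second moment of the
posterior mean. Two observations shorten the argument.
\begin{itemize}
\item This moment and the optimal success probability are both linear
functionals of the Hellinger transform. For a Poisson number of children the
transform is an explicit exponential. Expanding the exponent once gives a Gaussian
approximation with a small \emph{relative} error (Lemma~\ref{lem:step}). Weak and
strong signals are handled together, and we need no central limit theorem and no
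concentration estimate.
\item The fixed point equation is a Gaussian average of a function whose sign is
that of an explicit power series. The coefficients of the series change sign at
most twice (Proposition~\ref{prop:fixed}).
\end{itemize}
Both tools are classical: see \cite{LeCam} for Hellinger transforms of Poisson and
Gaussian experiments, and \cite{PS} for the rule of signs. One value of the
transform, the Bhattacharyya coefficient, was used to study belief propagation on
trees in \cite{ACGP}. The passage from trees to graphs follows
\cite{MNS15,CLM}. We prove what we use from these sources.

Section~\ref{sec:def} sets up the detection problem and determines the fixed
points. The results are stated in Sections~\ref{sec:above} and~\ref{sec:below}
for the graph and in Section~\ref{sec:tree} for the tree. They are proved in
Section~\ref{sec:cavity} for the tree and in Section~\ref{sec:sbm} for the graph.

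\section{Community detection and the spinodal curve}\label{sec:def}

A test $T=(T_1,\dots,T_n)\in\{1,2\}^n$ is scored by
\[
\Ps(T)=\frac1n\sum_{u=1}^n
\big(\PP(T_u=1\mid X_u=1)+\PP(T_u=2\mid X_u=2)-1\big).
\]
Let $T^{opt}$ be the best test based on $\Gr$. Let $T^{opt}_q$ be the best test
when, in addition, each label is revealed independently with probability $q$. A
test is \emph{$r$-local} if $T_u$ depends only on the ball of radius $r$ around
$u$ and on the labels revealed in that ball.

An \emph{experiment} is an observation $W$ of a label $X\sim\pi$. Let $f_1,f_2$ be
the conditional densities of $W$ with respect to some measure, and let
$f=pf_1+(1-p)f_2$. The posterior mean of $\sigma_X$ is
\[
m=\E[\sigma_X\mid W]=\sqrt v\,\frac{f_1-f_2}{f},
\qquad \E m=0,\qquad |m|\le\frac1{\sqrt v}.
\]
We attach two numbers in $[0,1]$ to $W$:
\begin{align}
x(W)&=\E m^2=v\int\frac{(f_1-f_2)^2}{f}=1-\int\frac{f_1f_2}{f},\label{eq:x}\\
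\Delta(W)&=\frac{\E|m|}{2\sqrt v}=\frac12\int|f_1-f_2|=1-\int\min(f_1,f_2).
\label{eq:Delta}
\end{align}
The last equality in \eqref{eq:x} comes from
$v(f_1-f_2)^2+f_1f_2=f\cdot((1-p)f_1+pf_2)$. The total variation distance
$\Delta(W)$ is the best score of a test of $X$ based on $W$, and it is attained by
answering $1$ when $m\ge0$. By Jensen's inequality, processing $W$ can only
decrease $x$ and $\Delta$.

For $\mu\ge0$, let $\Gamma_\mu$ be the Gaussian experiment with conditional laws
$\mathcal N(\mu/2,\mu)$ and $\mathcal N(-\mu/2,\mu)$. With respect to
$\mathcal N(0,\mu)$, its densities are
\begin{equation}\label{eq:gauss}
f_1(y)=e^{y/2-\mu/8},\qquad f_2(y)=e^{-y/2-\mu/8}.
\end{equation}
Define
\[
G(\mu)=\frac\lambda v\,x(\Gamma_\mu),\qquad \Psi(\mu)=\Delta(\Gamma_\mu).
\]
Then $\Psi$ is continuous, $\Psi(0)=0$, and
$\Psi(\mu)=2\PP(\mathcal N(\mu/2,\mu)>0)-1>0$ for $\mu>0$. The identity
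$\int f_1^2/f-1=(1-p)^2\int(f_1-f_2)^2/f$ shows that $G$ is the map of \cite{CLM}:
\[
G(\mu)=\frac{\lambda}{(1-p)^2}\,
\E\Big[\frac1{p+(1-p)e^{\sqrt\mu Z-\mu/2}}-1\Big],
\qquad Z\sim\mathcal N(0,1).
\]
It is continuous, with $G(0)=0$ and $G<\lambda/v$. It is nondecreasing, because for
$\mu'<\mu$ one obtains $\Gamma_{\mu'}$ by rescaling $\Gamma_\mu$ and adding
independent noise.

\begin{definition}[Spinodal curve]
$\lsp(p)$ is the supremum of the values of $\lambda$ for which $G$ has no positive
fixed point.
\end{definition}

Put $p^*=\frac12-\frac1{2\sqrt3}$, so that $p\ge p^*$ if and only if $6v\ge1$. The
next statement contains the conjecture of \cite{CLM}.

\begin{proposition}\label{prop:fixed}
We have $\lsp=1$ if $p\ge p^*$, and $0<\lsp<1$ if $p<p^*$. Moreover $G'(0)=\lambda$,
and the following hold.
\begin{itemize}
\item[(i)] If $\lambda<\lsp$, then $G(\mu)<\mu$ for all $\mu>0$.
\item[(ii)] If $\lambda>\lsp$ and $\lambda\ge1$, then $G$ has exactly one positive
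fixed point $\alpha$. In this case we set $\beta=0$.
\item[(iii)] If $\lsp<\lambda<1$, then $G$ has exactly two positive fixed points
$\beta<\alpha$, and $G'(\beta)>1$.
\end{itemize}
In cases (ii) and (iii), $0\le G'(\alpha)<1$, and $G(\mu)>\mu$ if and only if
$\beta<\mu<\alpha$.
\end{proposition}

We use Laguerre's form of the rule of signs \cite[Part V, Chapter 1]{PS}.

\begin{lemma}\label{lem:signs}
Let $L(\theta)=\int e^{\theta s}\nu(ds)$ converge absolutely on an open interval.
Suppose that $\nu$ changes sign $j$ times, in the sense that
$\pm(s-s_1)\cdots(s-s_j)\,\nu(ds)$ is a nonzero positive measure for some real
$s_1,\dots,s_j$. Then $L$ has at most $j$ zeros in the interval, counted with
multiplicity.
\end{lemma}

\begin{proof}
The function $(\partial_\theta-s_1)\cdots(\partial_\theta-s_j)L$ has no zero. By
Rolle's theorem, each operator
$\partial_\theta-s_i=e^{s_i\theta}\partial_\theta e^{-s_i\theta}$ lowers the number
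of zeros by at most one.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:fixed}]
Let $Y\sim\mathcal N(0,\mu)$ and $D(y)=1+2v(\cosh y-1)$. Insert \eqref{eq:gauss} in
\eqref{eq:x} and average over $\pm Y$:
\[
e^{\mu/8}G(\mu)=\lambda\,\E\frac{4\sinh^2(Y/2)}{pe^{Y/2}+(1-p)e^{-Y/2}}
=\lambda\,\E\frac{2\sinh(Y/2)\sinh Y}{D(Y)} .
\]
Also $e^{\mu/8}\mu=\E[2Y\sinh(Y/2)]$. Subtracting gives
\begin{equation}\label{eq:key}
e^{\mu/8}\big(G(\mu)-\mu\big)=\E\,k(Y),\qquad
k(y)=\frac{2\sinh(y/2)}{D(y)}\,N(y),
\end{equation}
where
\[
N(y)=\lambda\sinh y-yD(y)
=(\lambda-1)y+\sum_{j\ge1}\big(\lambda-2v(2j+1)\big)\frac{y^{2j+1}}{(2j+1)!}.
\]
The coefficients of $N$ have the signs of
\[
\lambda-1,\quad \lambda-6v,\quad \lambda-10v,\quad \lambda-14v,\quad\dots
\]
This sequence decreases from its second term on. So it changes sign at most twice,
at most once if $\lambda\ge1$, and never if $\lambda\le1\le6v$.

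By Lemma~\ref{lem:signs} with $y=e^\theta$, the same bounds hold for the number of
positive zeros of $N$, and hence for the number of sign changes of $k$ on
$(0,\infty)$. Since $k$ is even, $\E\,k(Y)$ is a positive multiple of
$\int_0^\infty k(y)e^{\theta y^2}dy$ with $\theta=-1/(2\mu)$. By
Lemma~\ref{lem:signs} with $s=y^2$, \emph{the same bounds hold for the number of
positive zeros of $G(\mu)-\mu$, counted with multiplicity.}

It remains to look at the two ends. For $\mu\ge\lambda/v$ we have $G(\mu)<\mu$.
Near $0$ we have $k(y)=(\lambda-1)y^2+O(y^4)$, and
$k(y)=(1-6v)y^4/6+O(y^6)$ if $\lambda=1$. As $k$ grows at most exponentially,
\eqref{eq:key} gives, for $\mu\to0$,
\begin{equation}\label{eq:small}
G(\mu)=\lambda\mu+O(\mu^2),\qquad
G(\mu)=\mu+\tfrac12(1-6v)\mu^2+O(\mu^3)\ \text{ if }\lambda=1 .
\end{equation}
The function $G/\lambda$ does not depend on $\lambda$. Therefore
$\lsp=\inf_{\mu>0}\lambda\mu/G(\mu)>0$, statement (i) holds, and $G(\mu)>\mu$
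somewhere whenever $\lambda>\lsp$. By \eqref{eq:small}, $\lsp\le1$, with strict
inequality if $6v<1$. If $6v\ge1$, there is no positive fixed point for
$\lambda\le1$, so $\lsp=1$.

In case (ii), $G(\mu)-\mu$ is positive somewhere and negative at infinity, so it
has exactly one positive zero, which is simple. In case (iii) it is also negative
near $0$, so it has exactly two, both simple. The signs of $G(\mu)-\mu$ and the
bounds on $G'$ follow.
\end{proof}

When $\lambda>\lsp$ we put $q_c=\beta v/\lambda$. Thus $q_c=0$ in case (ii), and
$0<q_c<1$ in case (iii).

\section{Recovery above the Kesten--Stigum bound}\label{sec:above}

Let $T^r$ denote belief propagation run for $r$ steps from the revealed labels. It
is an $r$-local test, defined in Section~\ref{sec:lower}.

\begin{proposition}\label{prop:above}
Let $\lambda>1$. Then
\begin{equation}\label{eq:upper}
\limsup_{d\to\infty}\limsup_{n\to\infty}\Ps(T^{opt})\le\Psi(\alpha).
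\end{equation}
For every $0<q\le1$,
\begin{equation}\label{eq:lower}
\liminf_{d\to\infty}\liminf_{n\to\infty}\Ps(T^{opt}_q)\ \ge\
\lim_{r\to\infty}\lim_{d\to\infty}\lim_{n\to\infty}\Ps(T^r)=\Psi(\alpha).
\end{equation}
\end{proposition}

So local tests that see any positive fraction of the labels do at least as well as
the best test that sees none. They are optimal as $q\to0$, by
Remark~\ref{rem:side}.

\section{Non-recovery below the spinodal curve}\label{sec:below}

\begin{proposition}\label{prop:below}
If $\lambda<\lsp$, there is $d_0=d_0(p,\lambda)$ such that
$\lim_{n\to\infty}\Ps(T^{opt})=0$ for all $d\ge d_0$.
\end{proposition}

The statement in \cite{CLM} is the weaker one that this limit tends to $0$ as
$d\to\infty$. Between the two thresholds, local tests succeed once enough labels
are revealed.

\begin{proposition}\label{prop:between}
If $p<p^*$, $\lsp<\lambda<1$ and $q>q_c$, then \eqref{eq:lower} holds.
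\end{proposition}

\section{The reconstruction problem on trees}\label{sec:tree}

Consider a Galton--Watson tree with $\mathrm{Poi}(d)$ offspring. The root has a
label of law $\pi$. Independently, each child of a vertex with label $i$ receives
label $j$ with probability $R_{ij}=\pi_j(1+\eps\sigma_i\sigma_j)$. Let $W^q_r$ be
the following experiment on the root label: we see the tree down to depth $r$, and
each label at depth $r$ independently with probability $q$. Write
$\Delta^q_r=\Delta(W_r^q)$.

\begin{proposition}\label{prop:tree}
\leavevmode
\begin{itemize}
\item[(a)] If $\lambda>\lsp$ and $q_c<q\le1$, then
$\lim_{d\to\infty}\lim_{r\to\infty}\Delta^q_r=\Psi(\alpha)>0$.
\item[(b)] If $\lambda<\lsp$, or if $\lsp<\lambda<1$ and $q<q_c$, then
$\lim_{r\to\infty}\Delta^q_r=0$ for all large $d$.
\end{itemize}
\end{proposition}

Taking $q=1$ identifies $\lsp$ as the reconstruction threshold at large degree.

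\section{The cavity method through Hellinger transforms}\label{sec:cavity}

Throughout this section $z=\frac12+it$ with $t\in\R$, so that
$z(1-z)=|z|^2=\frac14+t^2$. The \emph{Hellinger transform} of an experiment is
\[
H(z)=\int f_1^{\,z}f_2^{\,1-z},
\]
with integrand $0$ where $f_1f_2=0$. It satisfies $|H|\le\int\sqrt{f_1f_2}\le1$. By
\eqref{eq:gauss}, the transform of $\Gamma_\mu$ is $e^{-|z|^2\mu/2}$.

Put $h=\log\frac p{1-p}$ and $\ell=\log(f_1/f_2)$. Then
\[
f_1^{\,z}f_2^{\,1-z}=\sqrt{f_1f_2}\,e^{it\ell},\qquad
\frac{f_1f_2}{f}=\frac{\sqrt{f_1f_2}}{2\sqrt v\cosh\frac{\ell+h}2},\qquad
\min(f_1,f_2)=\sqrt{f_1f_2}\,e^{-|\ell|/2}.
\]
Recall the Fourier integrals
$\int_\R\frac{e^{ity}}{\cosh\pi t}\,dt=\frac1{\cosh(y/2)}$ and
$\frac1{2\pi}\int_\R\frac{e^{ity}}{1/4+t^2}\,dt=e^{-|y|/2}$. With Fubini's theorem,
they turn \eqref{eq:x} and \eqref{eq:Delta} into
\begin{equation}\label{eq:fourier}
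x=1-\frac1{2\sqrt v}\int_\R\frac{e^{iht}H(z)}{\cosh\pi t}\,dt,
\qquad
\Delta=1-\frac1{2\pi}\int_\R\frac{H(z)}{|z|^2}\,dt .
\end{equation}

\subsection{The cavity recursion}

Given an experiment $W$, define $W^+$ as follows. The root has $\mathrm{Poi}(d)$
children, labeled according to $R$, and we observe each child through an
independent copy of $W$. Thus $W^q_{r+1}=(W^q_r)^+$.

If the root has label $i$, the observation of one child has density
$\sum_jR_{ij}f_j=(1+\eps\sigma_im)f$. So $W^+$ has conditional densities
\begin{equation}\label{eq:bp}
f_i^+(w_1,\dots,w_k)=e^{-d}\frac{d^k}{k!}
\prod_{j=1}^k\big(1+\eps\sigma_im(w_j)\big)f(w_j).
\end{equation}
This is the belief propagation update. Integrating and summing over $k$ gives the
Hellinger transform of $W^+$:
\begin{equation}\label{eq:H}
H^+=e^{-\psi},\qquad \psi=d\,\big(1-\E\,\varphi(\eps m)\big),\qquad
\varphi(s)=(1+\sigma_1s)^z(1+\sigma_2s)^{1-z}.
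\end{equation}
Since $|H^+|\le1$, we have $\operatorname{Re}\psi\ge0$.

\subsection{The Gaussian limit}

\begin{lemma}\label{lem:step}
Let $W$ be any experiment and $\mu=\frac\lambda v\,x(W)$. Then
\[
\Big|\frac\lambda v\,x(W^+)-G(\mu)\Big|\le C|\eps|\,\mu,
\qquad
|\Delta(W^+)-\Psi(\mu)|\le C|\eps|^{1/4}.
\]
\end{lemma}

\begin{proof}
We have $\varphi(0)=1$ and
$\varphi''(0)=-z(1-z)(\sigma_1-\sigma_2)^2=-|z|^2/v$. The values of $\eps m$ lie in
the interval $|s|\le\sqrt v/2$. There $\frac12\le1+\sigma_is\le\frac32$, so
$|\varphi'''(s)|\le C|z|^3$. Expand $\varphi$ to second order in \eqref{eq:H}. Since
$\E m=0$, $\E|m|^3\le x(W)/\sqrt v$ and $d\eps^2=\lambda$, we obtain
\begin{equation}\label{eq:psi}
\psi=\tfrac12|z|^2\mu+O\big(|z|^3|\eps|\,\mu\big).
\end{equation}
The map $\zeta\mapsto e^{-\zeta}$ is $1$-Lipschitz on $\operatorname{Re}\zeta\ge0$.
Hence
\[
\big|H^+(z)-e^{-|z|^2\mu/2}\big|\le\min\big(2,\;C|z|^3|\eps|\,\mu\big).
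\]
Now subtract the formulas \eqref{eq:fourier} for $W^+$ and for $\Gamma_\mu$. The
first claim follows because $|z|^3/\cosh\pi t$ is integrable. For the second, use
$\min(2,s)\le2s^{1/4}$, the bound $\mu\le\lambda/v$, and the integrability of
$|z|^{-5/4}$.
\end{proof}

For $r\ge1$ put $\mu_r=\frac\lambda v\,x(W^q_{r-1})\le\frac\lambda v$. Since
$x(W_0^q)=q$, the lemma gives, for all $r\ge1$,
\begin{equation}\label{eq:rec}
\mu_1=\frac{\lambda q}v,\qquad
|\mu_{r+1}-G(\mu_r)|\le C|\eps|\,\mu_r,\qquad
|\Delta_r^q-\Psi(\mu_r)|\le C|\eps|^{1/4}.
\end{equation}
Let $g_1=\lambda q/v$ and $g_{r+1}=G(g_r)$. By induction, for each fixed $r$,
\begin{equation}\label{eq:fixedr}
\mu_r\to g_r\quad\text{and}\quad\Delta^q_r\to\Psi(g_r)\qquad(d\to\infty).
\end{equation}
As $G$ is nondecreasing, $(g_r)$ is monotone and converges to a fixed point. The
condition $q>q_c$ means $g_1>\beta$, so Proposition~\ref{prop:fixed} gives
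\begin{equation}\label{eq:orbit}
g_r\to\alpha\qquad\text{if }\lambda>\lsp\text{ and }q>q_c .
\end{equation}

\begin{proof}[Proof of Proposition~\ref{prop:tree}]
(b) Here $G'(0)=\lambda<1$ and $G(\mu)<\mu$ on $(0,\mu_1]$. So $G(\mu)\le\kappa\mu$
on $[0,\mu_1]$ for some $\kappa<1$. If $d$ is so large that $\kappa+C|\eps|<1$, then
\eqref{eq:rec} gives $\mu_{r+1}\le(\kappa+C|\eps|)^r\mu_1\to0$. By Cauchy--Schwarz,
$\Delta^q_r\le\frac12\sqrt{\mu_{r+1}/\lambda}\to0$.

(a) Take any $\beta<\alpha_-<\alpha<\alpha_+$. Then
$\alpha_-<G(\alpha_-)\le G(\alpha_+)<\alpha_+$. By \eqref{eq:rec}, for large $d$, the
sequence $(\mu_r)$ cannot leave $[\alpha_-,\alpha_+]$ once it is there. By
\eqref{eq:orbit} and \eqref{eq:fixedr}, for large $d$, it gets there. As
$\alpha_\pm$ are arbitrary,
\begin{equation}\label{eq:trap}
\lim_{d\to\infty}\limsup_{r\to\infty}|\mu_r-\alpha|=0,\qquad
\lim_{d\to\infty}\limsup_{r\to\infty}|\Delta^q_r-\Psi(\alpha)|=0 .
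\end{equation}
Only the existence of the inner limit in (a) is left. For $q=1$, the sequence
$\Delta^1_r$ is nonincreasing, because $W^1_{r+1}$ is independent of the root label
given $W^1_r$. For $q<1$ we use the next lemma.
\end{proof}

The lemma is needed for nothing else. It compares two nested boundary conditions,
in the spirit of \cite{MNS16,ACGP}.

\begin{lemma}\label{lem:limit}
In case (a), $\Delta^1_r-\Delta^q_r\to0$ as $r\to\infty$, for all large $d$.
\end{lemma}

\begin{proof}
Let $m$ and $\tilde m$ be the posterior means for $W^1_r$ and $W^q_r$, and let
$\psi,\tilde\psi$ be the corresponding exponents in \eqref{eq:H}. Since
$\tilde m=\E[m\mid W^q_r]$,
\[
\delta_r:=x(W^1_r)-x(W^q_r)=\E(m-\tilde m)^2 .
\]
Expand $\varphi(\eps m)$ around $\eps\tilde m$. The linear term has mean zero, and
$\varphi''=-|z|^2/v+O(|z|^3|\eps|)$ between these two points. Therefore
\[
\psi-\tilde\psi=\frac{\lambda\delta_r}{2v}\big(|z|^2+O(|z|^3|\eps|)\big).
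\]
Let $\eta=|\eps|+|\frac\lambda vx(W^1_r)-\alpha|+|\frac\lambda vx(W^q_r)-\alpha|$.
By \eqref{eq:psi},
\[
e^{-\tilde\psi}-e^{-\psi}
=(\psi-\tilde\psi)\int_0^1e^{-s\psi-(1-s)\tilde\psi}\,ds
=\frac{\lambda\delta_r}{v}
\Big(\tfrac12|z|^2e^{-|z|^2\alpha/2}+O(|z|^6\eta)\Big).
\]
Insert this in the first formula of \eqref{eq:fourier}, and compare with the
derivative in $\mu$ of the same formula for $\Gamma_\mu$. The result is
$\delta_{r+1}=(G'(\alpha)+O(\eta))\,\delta_r$. We have $G'(\alpha)<1$, and by
\eqref{eq:trap}, $\limsup_r\eta$ is arbitrarily small for large $d$. So
$\delta_r\to0$, and $|\Delta^1_r-\Delta^q_r|\le\sqrt{\delta_r}/(2\sqrt v)\to0$.
\end{proof}

\section{Proofs for the block model}\label{sec:sbm}

Vertices are exchangeable, so it suffices to test $X_1$. Fix $d$ and $r\ge1$, and
let $B$ be the ball of radius $r$ around vertex $1$. We need the following standard
fact (see \cite{MNS15} for $p=1/2$).

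\begin{lemma}\label{lem:local}
As $n\to\infty$, the rooted labeled graph $B$, taken up to isomorphism, converges in
total variation to the first $r$ generations of the labeled tree.
\end{lemma}

\begin{proof}
Condition on the labels, whose frequencies tend to $\pi$, and explore $B$ breadth
first. While at most $K$ vertices have been found, a vertex with label $i$ has
independent binomial numbers of new neighbors with labels $j=1,2$. Their parameters
are $n\pi_j(1+o(1))$ and $M_{ij}$, so they converge to independent
$\mathrm{Poi}(dR_{ij})$ variables, as in the tree. A further edge among the vertices
found has probability $O(dK^2/n)$. The first $r$ generations of the tree are almost
surely finite, so we may let $K\to\infty$.
\end{proof}

\subsection{Upper bound}

Absent edges carry some information, so the labels on the boundary of $B$ do not
separate $X_1$ exactly from the rest of the graph. As in \cite{MNS15}, this effect
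vanishes in the limit.

\begin{lemma}\label{lem:oracle}
$\limsup_{n\to\infty}\Ps(T^{opt})\le\Delta^1_r$.
\end{lemma}

\begin{proof}
Let $I$ be the set of vertices at distance less than $r$ from vertex $1$; it is
determined by $\Gr$. Reveal all labels outside $I$, and let $\hat m$ be the
resulting posterior mean of $\sigma_{X_1}$. By \eqref{eq:Delta},
$\Ps(T^{opt})\le\E|\hat m|/(2\sqrt v)$. The posterior probability of a labeling
$\xi$ that agrees with $X$ outside $I$ is proportional to
\[
\prod_{u\in I}\pi_{\xi_u}\;
\prod_{uw\in\Gr}(1+\eps\sigma_{\xi_u}\sigma_{\xi_w})\;
\prod_{uw\notin\Gr}(1-M_{\xi_u\xi_w}),
\]
where the last two products are over the pairs that meet $I$. Suppose that $B$ is a
tree with at most $K$ vertices. The first two products are then the posterior
weights in the tree experiment $W^1_r$. The logarithm of the third is
\[
-\frac dn\sum_{u\in I}\sum_{w=1}^n(1+\eps\sigma_{\xi_u}\sigma_{X_w})+O(1/n)
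=-d|I|+O\Big(\Big|\frac1n\sum_{w=1}^n\sigma_{X_w}\Big|+\frac1n\Big),
\]
uniformly in $\xi$, with constants that also depend on $d$ and $K$. The main term
does not depend on $\xi$, and the error tends to $0$ in probability. By
Lemma~\ref{lem:local}, the assumption on $B$ holds with probability close to $1$ for
large $K$ and $n$. So $\hat m$ converges in law to the posterior mean for $W^1_r$.
It is bounded, and thus $\E|\hat m|/(2\sqrt v)\to\Delta^1_r$.
\end{proof}

If $\lambda<\lsp$, fix a large $d$ and let $r\to\infty$.
Proposition~\ref{prop:tree}(b) with $q=1$ gives Proposition~\ref{prop:below}. If
$\lambda>\lsp$, let $d\to\infty$ and then $r\to\infty$. Now \eqref{eq:fixedr} and
\eqref{eq:orbit} with $q=1$ give \eqref{eq:upper}.

\begin{remark}\label{rem:side}\normalfont
For $\lambda>\lsp$ we also have
$\limsup_{q\to0}\limsup_{d}\limsup_{n}\Ps(T^{opt}_q)\le\Psi(\alpha)$. Indeed,
Lemma~\ref{lem:oracle} holds for $T_q^{opt}$ if we add to $W^1_r$ each label of
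depth less than $r$ with probability $q$, since these labels only restrict the set
of labelings $\xi$. Revealing the root with probability $q$ changes $x$ and $\Delta$
by at most $q$. So \eqref{eq:rec} holds with $\mu_1=\lambda/v$ and additional errors
$O(q)$. Let $d\to\infty$, then $q\to0$, and then $r\to\infty$.
\end{remark}

\subsection{Lower bound}\label{sec:lower}

We now define $T^r$. If the ball of radius $r$ around $u$ is not a tree, put
$T^r_u=1$. Otherwise read the ball, with the labels revealed at distance exactly
$r$, as an outcome of $W^q_r$. Compute its posterior mean $m$ by \eqref{eq:bp}, and
put $T^r_u=1$ if $m\ge0$ and $T^r_u=2$ if $m<0$.

This is the optimal test for $W^q_r$, so Lemma~\ref{lem:local} gives
$\lim_n\Ps(T^r)=\Delta^q_r$. If $\lambda>\lsp$ and $q>q_c$, then \eqref{eq:fixedr}
and \eqref{eq:orbit} give
\[
\lim_{r\to\infty}\lim_{d\to\infty}\lim_{n\to\infty}\Ps(T^r)
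=\lim_{r\to\infty}\Psi(g_r)=\Psi(\alpha).
\]
Since $\Ps(T^{opt}_q)\ge\Ps(T^r)$ for every $r$, this is \eqref{eq:lower}.
Propositions~\ref{prop:above} and~\ref{prop:between} are proved. \qed

\end{document}
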